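\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\pihat}{\widehat\pi_1}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Pushforwards and large fundamental groups]{Pushforwards of klt pairs and large fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

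\begin{abstract}
Let $f$ be a morphism from a klt pair $(X,\Delta)$ to a projective variety $Y$, and let $D\sim_\Q m(K_X+\Delta)$ be Cartier. If $Y$ is an abelian variety, Meng showed that an isogeny makes $f_*\cO_X(D)$ globally generated. We determine all varieties $Y$ for which a finite \'etale cover does this for all such data with $m>1$, and we prove a non-abelian Chen--Jiang decomposition over them. The fundamental group is not assumed to be linear. For $m\geq1$ we also extend Meng's theorem to abelian schemes, and we determine the bases over which these sheaves are always summands of pushforwards of canonical bundles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper identifies the properties of an abelian variety that account for the positivity of pluricanonical pushforwards, and it establishes that positivity over every base which has them. We work over $\C$. A \emph{cover} means a connected finite \'etale cover, and $\pihat$ is the algebraic fundamental group.

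Let $f\colon X\to Y$ be a morphism from a projective klt pair $(X,\Delta)$, and let $D\sim_\Q m(K_X+\Delta)$ be a Cartier divisor, with $m\geq1$ rational. For an abelian variety $Y$, Meng \cite{Men21} proved three statements about $f_*\cO_X(D)$. It is globally generated on a cover, it is a direct summand of the pushforward of a canonical bundle, and it has a Chen--Jiang decomposition. His work extends \cite{CJ18,PPS17,LPS20}; see also \cite{Jia20}. The decomposition fails for log canonical pairs \cite{BA26}. We therefore keep the singularities and vary the base.

The expected replacements for abelian varieties are the varieties with \emph{large algebraic fundamental group} \cite{Kol93,Kol95}. This means that $\pihat(C)\to\pihat(Y)$ has infinite image for every nonconstant morphism from a smooth projective curve $C$. On such smooth varieties, Di Cerbo and Di Cerbo \cite{DD14} showed that nef and big line bundles acquire large Seshadri constants on covers, away from their augmented base loci. See also \cite{Kol95,DL19}. These results need a big line bundle, whereas the theorems over abelian varieties hold in every Kodaira dimension and at every point. Our main theorem has the latter generality, and its hypotheses are necessary.

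\begin{thm}\label{main1}
For a projective variety $Y$ the following are equivalent.
\begin{enumerate}
\item[(i)] For every morphism $f\colon X\to Y$ from a projective klt pair $(X,\Delta)$, every rational $m>1$ and every Cartier divisor $D\sim_\Q m(K_X+\Delta)$, there is a cover $\varphi\colon Y'\to Y$ such that $\varphi^*f_*\cO_X(lD)$ is globally generated for all $l\geq1$.
\item[(ii)] The following hold for every abelian variety $B$ of dimension $\geq0$.
\begin{enumerate}
\item[(A)] If $B\to Y$ is finite, there is a cover $Y'\to Y$ such that each connected component of $B\times_YY'$ embeds in $Y'$.
\item[(B)] If $C$ is a smooth projective curve and $B\times C\to Y$ is finite, then the image of $\pihat(B)$ in $\pihat(Y)$ has infinite index in the image of $\pihat(B\times C)$.
\end{enumerate}
\end{enumerate}
\end{thm}

When $B$ is a point, (A) is trivial and (B) says that $\pihat(Y)$ is large. So the theorem applies to every variety with large algebraic fundamental group that receives no nonconstant map from an abelian variety. The conditions also pass to abelian schemes over $Y$ and to varieties finite over $Y$ (Corollary \ref{closure}). Largeness alone is not enough: an elliptic curve pinched to a cusp violates (A).

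The theorem comes from a structural description of the pushforward. By a \emph{family of abelian subvarieties} of $Y$ we mean an irreducible projective subvariety $S\subseteq\Hilb(Y)$ whose points all represent subschemes isomorphic to abelian varieties, possibly points. We write $u\colon U\to S$ for the universal family and $\nu\colon U\to Y$ for the evaluation map.

\begin{thm}\label{main2}
Suppose that $Y$ satisfies \textup{(A)} and \textup{(B)}, and let $f$, $m>1$ and $D$ be as above. There are a cover $\varphi\colon Y'\to Y$ and finitely many families $S_i$ of abelian subvarieties of $Y'$, with finite evaluation maps, such that for every $l\geq1$
$$\varphi^*f_*\cO_X(lD)\cong\bigoplus_i\nu_{i*}u_i^*\cG_{i,l}.$$
Here $\cG_{i,l}$ is coherent, and $H^k(S_i,\cG_{i,l}\otimes\V)=0$ for $k>0$ and every local system $\V$ on $S_i$ with finite monodromy. If $\V$ is such a local system on $Y'$ and $B_i$ is a member of $S_i$, then
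$$h^0\big(Y',\varphi^*f_*\cO_X(lD)\otimes\V\big)=\sum_i\dim H^0(B_i,\V)\cdot h^0(S_i,\cG_{i,l}).$$
\end{thm}

This is a non-abelian form of \cite[Theorems 1.4 and 1.5]{Men21}. The maps $u_i$ replace quotients of abelian varieties, and the vanishing replaces the condition $\mathrm{IT}_0$.

The summand property requires less of the base.

\begin{thm}\label{main3}
A projective variety $Y$ contains no rational curve if and only if the following holds. For all $f$ and $D$ as above with $m\geq1$, there is a generically finite surjective morphism $h\colon W\to X$ from a smooth projective variety such that $f_*\cO_X(D)$ is a direct summand of $(f\circ h)_*\omega_W$.
\end{thm}

Our last theorem is the relative version of \cite[Theorem 1.1]{Men21}. It includes $m=1$. Its content lies over the special fibers, where the theorem for a single abelian variety does not apply.

\begin{thm}\label{main4}
Let $\pi\colon\cA\to S$ be a projective abelian scheme over a quasi-projective variety. Let $f\colon X\to\cA$ be a projective morphism from a klt pair $(X,\Delta)$, and let $D\sim_\Q m(K_X+\Delta)$ be Cartier with $m\geq1$ rational. Then $[N]^*f_*\cO_X(D)$ is $\pi$-generated for some $N\geq1$.
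\end{thm}

We outline the proofs. They use two theorems from 2026 preprints: the existence of good minimal models \cite{OAIa,HJL26} and Campana's abelianity conjecture \cite{OAIb}. From these and (A), the general Iitaka fiber maps onto an abelian subvariety of a cover of $Y$. We show that these subvarieties cannot degenerate, so that the description extends over the whole Iitaka base. This step is modeled on Koll\'ar's work on abelian fibrations \cite[Section 6]{Kol93}, and it gives Theorem \ref{main2}. Condition (B) then forces every curve in $S_i$ to unwrap in the covers of $Y$. A local positivity argument, valid on singular varieties, produces the sections. Theorem \ref{main4} has a different proof, based on the relative hard Lefschetz theorem.

We do not prove Theorem \ref{main1} for $m=1$. We obtain that case for a smaller class of bases, which includes families of Jacobians over complete families of curves with level structure (Corollary \ref{bounded}).

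\section{Preliminaries}\label{sec2}

We follow \cite{KM98} for pairs and minimal models. Boundaries are effective $\Q$-divisors. The base $Y$ is reduced and connected, but it may be reducible, since this can happen to covers of a non-normal variety. A \emph{fibration} is a projective surjective morphism of normal varieties with connected fibers. A coherent sheaf is \emph{virtually generated} if its pullback to some cover is globally generated.

We first state the results that we quote.

\begin{thm}[{\cite{OAIa}, \cite[Theorem 1.1]{HJL26}}]\label{gmm}
Let $(X,\Delta)$ be a klt pair, projective over a quasi-projective variety $T$. If $K_X+\Delta$ is pseudoeffective over $T$, the pair has a good minimal model over $T$. If $K_X+\Delta$ is nef over $T$, it is semiample over $T$.
\end{thm}

\begin{thm}\label{abel}
Let $(F,\Delta_F)$ be a projective klt pair with $K_F+\Delta_F\sim_\Q0$. A resolution of $F$ has a cover $F_1$ whose Albanese map is a fibration and induces an isomorphism of fundamental groups.
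\end{thm}

Indeed, the resolution and its covers carry simple normal crossing boundaries of Kodaira dimension zero, so they are special \cite{Cam11}. The Albanese map of a special manifold is a fibration \cite{Cam04}, and its fundamental group is virtually abelian \cite{OAIb}. One takes $F_1$ with free abelian fundamental group.

\begin{thm}[{\cite[Corollary 1.7]{HM07}, \cite[Theorem 0.2]{Amb05}}]\label{hm}
A rational map from a projective klt pair to a projective variety without rational curves is a morphism. If $(X,\Delta)$ is a projective klt pair and $g\colon X\to Z$ is a fibration with $K_X+\Delta\sim_\Q g^*H$, then $Z$ carries a klt boundary.
\end{thm}

\begin{thm}[{\cite[Corollary 10.15]{Kol95}}]\label{van}
Let $\gamma\colon W\to S$ be a morphism of projective varieties and $(W,N)$ a log smooth klt pair. If $G\sim_\Q K_W+N+\gamma^*L$ is Cartier and $L$ is an ample $\Q$-divisor, then $H^k(S,\gamma_*\cO_W(G))=0$ for $k>0$.
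\end{thm}

A semiample $\Q$-divisor can be absorbed in $N$ by Bertini's theorem. We do this without further comment.

\begin{lemma}\label{mmp}
Let $Y$ be projective over an affine variety $T$, with no rational curves in the fibers. Let $f\colon X\to Y$ be a projective morphism from a klt pair, and let $D\sim_\Q m(K_X+\Delta)$ be Cartier with $m\geq1$. Assume that $f_*\cO_X(lD)\neq0$ for some $l\geq1$. Then there are a klt pair $(X_0,\Delta_0)$ with $K_{X_0}+\Delta_0$ semiample, a projective morphism $f_0\colon X_0\to Y$ and a Weil divisor $D_0\sim_\Q m(K_{X_0}+\Delta_0)$ such that, for all $l\geq1$:
\begin{enumerate}
\item[(i)] $f_*\cO_X(lD)\cong f_{0*}\cO_{X_0}(lD_0)$.
\item[(ii)] On a log resolution $q\colon W\to X_0$ which dominates $X$, there are a divisor $G$ and a simple normal crossing klt boundary $N$ with
$$q_*\cO_W(G)=\cO_{X_0}(lD_0),\qquad G\sim_\Q K_W+N+(lm-1)q^*(K_{X_0}+\Delta_0).$$
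\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $K_X+\Delta$ is pseudoeffective over $Y$. Let $(X_0,\Delta_0)$ be a minimal model over $Y$. By the cone theorem, a negative extremal ray over $T$ would be spanned by a rational curve. That curve is contracted by $f_0$, which is impossible. So $K_{X_0}+\Delta_0$ is nef over $T$, hence semiample.

Let $D_0$ be the pushforward of $D$, and let $p\colon W\to X$ be the other projection. Then $p^*D-q^*D_0$ is effective and $q$-exceptional, which gives (i). For (ii), write $K_W+\Delta_W=q^*(K_{X_0}+\Delta_0)$ and put
$$G=\lceil lq^*D_0-\Delta_W\rceil,\qquad N=G-lq^*D_0+\Delta_W.$$
Then $\lfloor N\rfloor=0$, $G\geq\lfloor lq^*D_0\rfloor$ and $q_*G=lD_0$.
\end{proof}

In this situation the $\cO_Y$-algebra $\bigoplus_lf_*\cO_X(lD)$ is finitely generated. So if each piece of positive degree is virtually generated, a single cover works for all of them.

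The next lemma is proved in the same way as Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz04}.

\begin{lemma}\label{fujita}
Every projective variety $S$ has an ample line bundle $L$ such that, for every finite \'etale $p\colon S'\to S$, the space $H^0(S',p^*L)$ surjects onto the sections of $p^*L$ over each fiber of $p$.
\end{lemma}

\begin{proof}
Fix a very ample $\cO_S(1)$. For $i>0$, let $\mathcal C_i$ be the class of coherent sheaves $\cF$ such that $H^i(S,\cF(k)\otimes p_*\cO_{S'})=0$ for all $p$ and all $k$ beyond a bound independent of $p$. We show by descending induction on $i$ that $\mathcal C_i$ contains every coherent sheaf.

The class $\mathcal C_i$ is closed under twists and extensions, and it is closed under quotients by the induction hypothesis. For a subvariety $V$ with resolution $\mu\colon\widetilde V\to V$, it contains $\mu_*\omega_{\widetilde V}$. This follows from the Grauert--Riemenschneider and Kawamata--Viehweg theorems on $\widetilde V\times_SS'$. Every coherent sheaf on $V$ receives a generically surjective map from a sum of twists of $\mu_*\omega_{\widetilde V}$. D\'evissage on the support completes the induction.

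Hence the bundles $p_*\cO_{S'}$ have bounded Castelnuovo--Mumford regularity, and one twist makes them all globally generated.
\end{proof}

We will also use the following local facts. Let $\gamma\colon W\to S$ be proper, with $W$ smooth of dimension $n$. Let $\Sigma\subseteq S$ be a finite subscheme and $\fm$ the ideal of its reduction. For a line bundle $\mathcal L$ on $W$ and $a\gg0$,
\begin{equation}\label{local}
\cJ(\fm^{a+n}\cO_W)\subseteq\fm^a\cO_W,\qquad \gamma_*(\fm^a\mathcal L)\subseteq\mathcal I_\Sigma\cdot\gamma_*\mathcal L.
\end{equation}
The first inclusion is Skoda's theorem \cite[Section 9.6]{Laz04}. The second holds because $\bigoplus_a\gamma_*(\fm^a\mathcal L)$ is finitely generated over $\bigoplus_a\fm^a$.

\section{Positivity of pushforwards on \'etale covers}\label{sec3}

We begin with the summand theorem and with the necessity of our conditions.

\begin{proof}[Proof of Theorem \ref{main3}]
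Suppose that $Y$ has no rational curves. We may assume that $f_*\cO_X(D)\neq0$. By Lemma \ref{mmp}, this sheaf is the pushforward of $\cO_W(G)$ with $G\sim_\Q K_W+N$ and $(W,N)$ log smooth and klt. On a resolution of a suitable cyclic cover of $W$, the canonical bundle pushes forward to a sheaf with $\cO_W(G)$ as a direct summand. See the proof of \cite[Lemma 3.1]{Men21}. The same argument works over an affine $T$, in the setting of Lemma \ref{mmp}.

Conversely, let $f\colon\mathbb P^1\to Y$ be nonconstant and $L$ an ample line bundle. Then $H^1(Y,f_*\omega_{\mathbb P^1}^{\otimes m}\otimes L)\neq0$ for $m\gg0$. By Theorem \ref{van}, the sheaf $f_*\omega_{\mathbb P^1}^{\otimes m}$ is not a summand of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}, \textup{(i)}$\Rightarrow$\textup{(ii)}]
For (A), apply (i) to $X=B$ and $D=0$. If $B'$ is a component of $B\times_YY'$, the pushforward of $\cO_{B'}$ to $Y'$ is generated by its global sections, which are the constants. So the finite morphism $B'\to Y'$ is a closed immersion.

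Suppose that (B) fails for $f\colon B\times C\to Y$. After a ramified cover of $C$ we may assume that $g(C)\geq1$. After a further \'etale cover, $\pihat(B)$ and $\pihat(B\times C)$ have the same image. Then for every cover $Y'$, each component $P$ of $(B\times C)\times_YY'$ has connected fibers over $C$.

Let $D$ be the pullback of $K_C+c$ for a point $c\in C$. For $m>1$ close to $1$, the class $\frac1m(K_C+c)-K_C$ is ample. Hence $D\sim_\Q m(K_{B\times C}+\Delta)$ for a klt boundary $\Delta$. All sections in $H^0(P,D)=H^0(C,K_C+c)$ vanish over $c$. Since $f$ is finite, $f_*\cO(D)$ is not virtually generated.
\end{proof}

For the rest of this section, $Y$ satisfies (A) and (B). Both conditions pass to covers of $Y$, and $Y$ has no rational curves. We fix a tower of Galois covers $Y_j\to Y$ which is cofinal among all covers.

\begin{lemma}\label{inj}
If $B\to Y$ is a finite morphism from an abelian variety, then $\pi_1(B)\to\pihat(Y)$ is injective.
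\end{lemma}

\begin{proof}
Apply (A) to $B\xrightarrow{[N]}B\to Y$, with $Y'$ Galois. Let $K$ be the kernel of $\pi_1(B)\to\mathrm{Gal}(Y'/Y)$ for the original map. The embedded components are covers of $B$ with group $K\cap N\pi_1(B)$, and their maps to $Y'$ factor through the cover with group $K$. Therefore $K\subseteq N\pi_1(B)$. As $N$ is arbitrary, the lemma follows.
\end{proof}

\begin{defi}
A tower of finite \'etale surjective morphisms $S_j\to S$, with $S_j$ possibly disconnected, \emph{unwraps curves} if the following holds. For every nonconstant morphism $C\to S$ from a smooth projective curve, the least degree over $C$ of a component of $C\times_SS_j$ tends to infinity.
\end{defi}

Let $S$ be a family of abelian subvarieties of $Y$. The morphism $U\times_YY_j\to S$ is smooth and proper. Its Stein factorization $S_j$ is therefore finite \'etale over $S$ and commutes with base change.

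\begin{lemma}\label{family}
The evaluation map $\nu\colon U\to Y$ is finite, and the tower $S_j\to S$ unwraps curves. In particular, $S$ has no rational curves.
\end{lemma}

\begin{proof}
Suppose that $\nu$ contracts a curve, and let $C$ be its normalization. Then $C\to S$ is nonconstant, and $U_C=U\times_SC$ is an abelian scheme whose zero section is contracted in $Y$. Let $L$ be the pullback to $U_C$ of an ample line bundle on $Y$. Let $\tau$ be a torsion section, defined over a finite cover of $C$. By the theorem of the cube, $\deg(k\tau)^*L$ is a polynomial in $k$. It is periodic and vanishes at $k=0$, so it is zero. Thus every torsion multisection is contracted in $Y$. The fibers of $U_C$ then have a common dense subset in $Y$, so they coincide. This contradicts the fact that $C\to S$ is nonconstant.

Now let $C\to S$ be any nonconstant morphism and $B$ a fiber of $U_C$. Let $\Lambda\subseteq\Gamma$ be the images of $\pihat(B)$ and $\pihat(U_C)$ in $\pihat(Y)$. The degree of each component of $C\times_SS_j$ is the index of the image of $\Lambda$ in that of $\Gamma$ in $\mathrm{Gal}(Y_j/Y)$. If these degrees are bounded, then $[\Gamma:\Lambda]<\infty$.

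In that case, after finite covers of $C$, we may assume that $U_C$ has a section whose fundamental group maps into $\Lambda$. The group $\Lambda$ is abelian and $\pi_1(B)$ injects into it, so the monodromy on $\pi_1(B)$ is trivial. The period map then lifts to the Siegel space and is constant. Hence $U_C\cong B\times C$. This product is finite over $Y$, which contradicts (B).
\end{proof}

Let $f\colon X\to Y$ be a morphism and $g\colon X\to Z$ a fibration. Write
$$X\xrightarrow{\ h\ }V\longrightarrow Y\times Z$$
for the Stein factorization of $(f,g)$. We call $(f,g)$ \emph{straight} if $V\to Y\times Z$ is a closed immersion and $V\to Z$ is smooth with abelian varieties as fibers.

Given a cover $Y'$ and a component $X'$ of $X\times_YY'$, we write $f'\colon X'\to Y'$ for the projection and $g'\colon X'\to Z'$ for the Stein factorization of $X'\to Z$. The corresponding $V'$ is a component of $V\times_YY'$. Hence straightness persists on covers.

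\begin{prop}\label{straight}
Let $(X,\Delta)$ be a projective klt pair, $f\colon X\to Y$ a morphism and $g\colon X\to Z$ a fibration with $K_X+\Delta\sim_\Q g^*H$. There is a cover $Y'$ such that $(f',g')$ is straight for every component $X'$.
\end{prop}

\begin{proof}
Finitely many covers are dominated by one. So at each stage we may replace $Y$ by a cover and treat the components of the pullback of $X$ separately.

\emph{Step 1: the general fiber.} Choose $z\in Z$ general, so that $(F,\Delta|_F)$ is klt for $F=g^{-1}(z)$, the fiber $V_z$ is normal, and $V\to Z$ is flat over $z$. Let $F_1\to A$ be the Albanese map from Theorem \ref{abel}. A curve in one of its fibers has trivial image in $\pi_1(F_1)$, so it is contracted in $Y$ by (B). Hence $F_1\to Y$ factors through $A$. A morphism from an abelian variety is a quotient by an abelian subvariety followed by a finite morphism. We obtain
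$$F_1\longrightarrow B\longrightarrow Y,$$
where the first map is a fibration onto an abelian variety and the second is finite.

Choose $Y'$ by (A). Every component $F'$ of $F\times_YY'$ is dominated by a component of $F_1\times_YY'$, and the latter has connected fibers over an embedded abelian variety $B'\subseteq Y'$. So $F'$ maps onto $B'$ with connected fibers, and the corresponding component of $V_z\times_YY'$ is isomorphic to $B'$. Smoothness and being a closed immersion are open conditions in flat proper families. After replacing $Y$, we may therefore assume that $(f,g)$ is straight over a dense open set $Z^\circ\subseteq Z$.

\emph{Step 2: the limits are abelian varieties.} Let $T\to V$ be a resolution and $T^\circ$ the preimage of $Z^\circ$. The tautological section makes $\cA^\circ=V\times_ZT^\circ$ an abelian scheme over $T^\circ$, polarized by an ample line bundle on $Y$. If $B$ denotes a fiber, then
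$$\pi_1(\cA^\circ)=\pi_1(B)\rtimes\pi_1(T^\circ).$$
The restriction of $\cA^\circ\to Y$ to the zero section extends to $T$. So the kernel of $\pi_1(T^\circ)\to\pi_1(T)$ has trivial image in $\pihat(Y)$. By Lemma \ref{inj}, this kernel acts trivially on $\pi_1(B)$.

Period maps with trivial local monodromy extend \cite{Gri70}, so $\cA^\circ$ extends to a polarized abelian scheme $\cA\to T$. By Theorem \ref{hm}, the rational map $\cA\dashrightarrow Y$ is a morphism. The pullback of an ample line bundle is ample on the general fiber of $\cA\to T$, hence on every fiber. Thus every $\cA_t\to Y$ is finite.

Consider the set of $t\in T$ such that every component of $\cA_t\times_YY_j$ embeds in $Y_j$. It is Zariski open and increases with $j$. By (A) these sets cover $T$, so one of them equals $T$. For that $j$, the Stein factorization of $\cA\times_YY_j\to T$ is a projective scheme mapping to $\Hilb(Y_j)$, and its image consists of abelian varieties. After replacing $Y$ by $Y_j$, the closure $S$ of the image of $Z^\circ$ in $\Hilb(Y)$ is therefore a family of abelian subvarieties.

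\emph{Step 3: extension over $Z$.} By Lemma \ref{family}, $S$ has no rational curves. By Theorem \ref{hm}, the map $Z\dashrightarrow S$ is a morphism. The variety $U\times_SZ\subseteq Y\times Z$ is smooth over $Z$, hence normal. The morphism $V\to U\times_SZ$ is finite and birational, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that some $f_*\cO_X(lD)$ with $l\geq1$ is nonzero. Replace the data by those of Lemma \ref{mmp}, so that $D$ is now a Weil divisor. There is a fibration $g\colon X\to Z$ with $K_X+\Delta\sim_\Q g^*H$ and $H$ ample.

Choose $r$ with $rD\sim g^*H_1$, where $H_1$ is a general member of a very ample system, or zero if $Z$ is a point. Let $\rho\colon\widetilde X\to X$ be the associated cyclic cover. It is normal, possibly disconnected, and
$$\rho_*\cO_{\widetilde X}=\bigoplus_{i=0}^{r-1}\cO_X(-iD),\qquad K_{\widetilde X}+\rho^*\Delta=\rho^*\Big(K_X+\Delta+\tfrac{r-1}{r}g^*H_1\Big).$$
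So $(\widetilde X,\rho^*\Delta)$ is klt, and its log canonical class comes from $Z$. Let $\widetilde X\to\widetilde Z\xrightarrow{\tau}Z$ be the Stein factorization. Apply Proposition \ref{straight} to $X$ and to the components of $\widetilde X$. The summands in the theorem will correspond to the components of $X\times_YY'$. We work with one of them and drop the primes, so that both $X$ and $\widetilde X$ are straight.

We have smooth families $\pi\colon V\to Z$ and $\widetilde V\to\widetilde Z$ of subvarieties of $Y$. Each fiber of the second lies in the corresponding fiber of the first and has the same dimension. Hence $\widetilde V=V\times_Z\widetilde Z$, and
$$h_*\rho_*\cO_{\widetilde X}=\pi^*\tau_*\cO_{\widetilde Z}.$$
The natural map $\pi^*\pi_*\cF\to\cF$ is thus an isomorphism for this sheaf. It is then also an isomorphism for its direct summands and for their twists by line bundles from $Z$. Every $\cO_X(lD)$ is such a twist of some $\cO_X(-iD)$. Therefore
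$$h_*\cO_X(lD)\cong\pi^*g_*\cO_X(lD)\qquad\text{for all }l.$$

Let $\sigma\colon Z\to S$ be the classifying map onto its image in $\Hilb(Y)$, and put $\cG_l=(\sigma\circ g)_*\cO_X(lD)$. Since $V=U\times_SZ$ and $u$ is flat, base change gives
$$f_*\cO_X(lD)\cong\nu_*u^*\cG_l.$$
The map $\nu$ is finite by Lemma \ref{family}. As $lm>1$, the divisor $(lm-1)H-\sigma^*L$ is ample for a sufficiently small ample $\Q$-divisor $L$ on $S$. So Lemma \ref{mmp}(ii) yields a log smooth klt pair $(W,N)$ and a morphism $\gamma\colon W\to S$ with
\begin{equation}\label{adjoint}
\cG_l=\gamma_*\cO_W(G),\qquad G\sim_\Q K_W+N+\gamma^*L.
\end{equation}
Theorem \ref{van}, applied on covers of $S$, gives the stated vanishing.

Finally, let $\V$ be a local system with finite monodromy on $Y$. The direct image under $u$ of the flat bundle $\nu^*\V\otimes\cO_U$ is the flat bundle of fiberwise invariants. It has finite monodromy and rank $\dim H^0(B,\V)$. Its rational Chern classes vanish, so the last formula follows from the vanishing and Riemann--Roch.
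\end{proof}

It remains to produce sections of $\cG_l$. The next proposition plays the role of the Seshadri estimates of \cite{DD14}. We need it on a singular variety, so we give a different argument.

\begin{prop}\label{jets}
Let $S$ be projective and let $S_j\to S$ be a tower which unwraps curves. Let $\cG=\gamma_*\cO_W(G)$ be as in \eqref{adjoint}, with $L$ ample, and let $\cG_{(j)}$ be its pullback to $S_j$. Let $\Sigma\subseteq S$ be a finite subscheme, and let $\Sigma_j\subseteq S_j$ be compatible subschemes mapping isomorphically onto $\Sigma$. Then
$$H^0(S_j,\cG_{(j)})\longrightarrow H^0(\Sigma_j,\cG_{(j)}|_{\Sigma_j})$$
is surjective for $j\gg0$.
\end{prop}

\begin{proof}
After changing $N$, we may write $G\sim_\Q K_W+N+2\varepsilon\gamma^*L$, where $L$ is now as in Lemma \ref{fujita} and $\varepsilon>0$ is rational. We omit pullbacks along the tower from the notation. Choose $a$ as in \eqref{local} for $\cO_W(G)$, and an integer $M$ with $\varepsilon M\geq a+\dim W$. Let $\fm$ and $\fm_j$ be the ideals of the reductions of $\Sigma$ and $\Sigma_j$. Let $\fb_j\subseteq\fm_j^M$ be the base ideal of
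$$E_j=H^0(S_j,L\otimes\fm_j^M)\subseteq H^0(S_j,L).$$

We claim that for $j\gg0$ the points of $\Sigma_j$ are isolated in the base locus. View the germs of the base loci at these points as analytic germs in $S$. They decrease with $j$, so they are constant from some $j_0$ on. If the claim fails, the base locus in $S_{j_0}$ contains a curve through a point $s_{j_0}\in\Sigma_{j_0}$. Let $C$ be its normalization, and let $c\in C$ and $s_j\in\Sigma_j$ lie over $s_{j_0}$. Let $C_j$ be the component of $C\times_{S_{j_0}}S_j$ through $(c,s_j)$.

The germ of $C_j$ at that point maps into the base locus of $E_j$, so all of $C_j$ does. The restriction $H^0(S_j,L)\to H^0(C_j,L)$ therefore has rank at most the length of $\cO_S/\fm^M$. On the other hand, a fiber of $C_j\to C$ injects into a fiber of $S_j\to S$. By Lemma \ref{fujita}, the rank is at least $\deg(C_j/C)$, which tends to infinity. This proves the claim.

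Fix such a $j$, and let $W_j=W\times_SS_j$. Let $\cJ$ be the multiplier ideal of the pair $(W_j,N)$ and the ideal $\fb_j\cO_{W_j}$ with exponent $\varepsilon$. We put $\cJ=0$ on any component where $\fb_j\cO_{W_j}=0$. On the other components, take a log resolution $\mu\colon W'\to W_j$ with $\fb_j\cO_{W'}=\cO(-E)$. Then $\cJ(G)=\mu_*\cO(G')$, where
\begin{align*}
G'&=\mu^*G+K_{W'/W_j}-\lfloor\mu^*N+\varepsilon E\rfloor\\
&\sim_\Q K_{W'}+\{\mu^*N+\varepsilon E\}+\varepsilon(\mu^*\gamma^*L-E)+\varepsilon\mu^*\gamma^*L.
\end{align*}
The divisor $\mu^*\gamma^*L-E$ is free. By Theorem \ref{van}, the subsheaf $\cG'=\gamma_*\cJ(G)$ of $\cG_{(j)}$ satisfies $H^1(S_j,\cG')=0$. So all global sections of $\cG_{(j)}/\cG'$ lift.

This quotient is supported in the base locus, in which the points of $\Sigma_j$ are isolated. Its stalks at these points are therefore direct summands of its space of sections. By \eqref{local} and the choice of $M$, we have $\cG'\subseteq\mathcal I_{\Sigma_j}\cG_{(j)}$. The proposition follows.
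\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}, \textup{(ii)}$\Rightarrow$\textup{(i)}]
By the remark after Lemma \ref{mmp}, we may fix $l$. By Theorem \ref{main2}, it suffices to treat $\cF=\nu_*u^*\cG$ with $\cG$ as in \eqref{adjoint}.

Fix $y\in Y$ and compatible points $y_j\in Y_j$ above it. The scheme $\Sigma=\nu^{-1}(y)$ is a finite subscheme of $\{y\}\times S=S$. The fiber of $U\times_YY_j\to Y_j$ over $y_j$ is isomorphic to $\Sigma$, and its map to $S_j$ defines a lift $\Sigma_j$. Since $\nu$ is finite, the fiber at $y_j$ of the pullback of $\cF$ is $H^0(\Sigma_j,\cG_{(j)}|_{\Sigma_j})$. Sections of $\cG_{(j)}$ give global sections of this pullback. By Lemma \ref{family} and Proposition \ref{jets}, it is generated at $y_j$ for $j\gg0$.

The locus in $Y_j$ where the pullback is not generated is Galois invariant, so it is the preimage of a closed subset of $Y$. These subsets decrease with $j$, and we have shown that their intersection is empty. Hence one of them is empty.
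\end{proof}

\section{Abelian schemes}\label{sec4}

In this section we prove Theorem \ref{main4}. The statement is \'etale local on $S$, so we may take $S$ affine and fix a polarization and a level structure. Embedding $S$ in the product of an affine space and a fine moduli space, we may also assume that $S$ is smooth. By the proof of Theorem \ref{main3}, it suffices to treat
$$\cF=f_*\omega_W,$$
where $W$ is smooth of dimension $n$ and $f\colon W\to\cA$ is projective.

Fix $s\in S$, and let $i\colon A\to\cA$ be the fiber over $s$. A point $\beta\in\widehat A$ is a unitary character of $\pi_1(A)$. It therefore extends to a flat line bundle over a small ball around $s$.

We use Saito's theory \cite{Sai88}, with unitary twists as in \cite{PPS17}. The Hodge module $M=\cH^0f_*\Q^H_W[n]$, written as a right $\mathcal D$-module, has $F_{-n}M=\cF$ and $F_{-n-1}M=0$. Strictness of direct images gives
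\begin{equation}\label{strict}
R^k\pi_*(\cF\otimes\beta)=F_{-n}\cH^k\pi_*(M\otimes\beta).
\end{equation}

\begin{lemma}\label{codim}
For $k\geq0$, the set $\Sigma^k=\{\beta\in\widehat A\mid R^k\pi_*(\cF\otimes\beta)_s\neq0\}$ is contained in a finite union of torsion translates of real subtori of real codimension at least $2k$.
\end{lemma}

\begin{proof}
Choose Whitney stratifications of $\cA$ and $S$ adapted to $M$ and $\pi$. In each of the finitely many strata of the ball, choose a point $t$, a normal slice through $t$, and a function on the slice which vanishes at $t$ and has general differential there. Shifted restriction to the slice, followed by vanishing cycles at $t$, is exact for the perverse $t$-structure. These functors together detect all nonzero perverse sheaves that are constructible for the stratification.

Vanishing cycles commute with proper direct images and with twists by local systems. So the functor at $t$ sends $\cH^k\pi_*(M\otimes\beta)$ to $H^k(\cA_t,Q_t\otimes\beta)$, where $Q_t$ is a perverse sheaf on $\cA_t$ that does not depend on $\beta$. Its composition factors are of geometric origin.

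For a simple perverse sheaf $Q$ of geometric origin on an abelian variety, the characters $\chi$ with $H^k(Q\otimes\chi)\neq0$ form a finite union of torsion translates of algebraic subtori of codimension at least $2k$ \cite{Sch15}. We intersect these with the unitary characters and apply \eqref{strict}.
\end{proof}

For $S$ a point, the next lemma is contained in the work of Lazarsfeld, Popa and Schnell \cite{LPS11}.

\begin{lemma}\label{lefschetz}
For torsion $\beta$ and $k\geq0$, the cup product
$$\textstyle\bigwedge^kR^1\pi_*\cO_\cA\otimes\pi_*(\cF\otimes\beta)\longrightarrow R^k\pi_*(\cF\otimes\beta)$$
is surjective.
\end{lemma}

\begin{proof}
Over the ball, $\cF\otimes\beta$ is a direct summand of $[N]_*[N]^*\cF$ for some $N$. The latter is again the pushforward of a canonical bundle, so we may take $\beta$ trivial.

Put $P^j=\cH^j\pi_*M$, and let $\mathcal V$ be the variation of Hodge structure $R^1\pi_*\Q$. Cup product $\mathcal V\otimes P^j\to P^{j+1}$ is a morphism of Hodge modules. Hence
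$$\mathcal V\cdot F_pP^j\subseteq F_pP^{j+1},\qquad F^1\mathcal V\cdot F_pP^j\subseteq F_{p-1}P^{j+1}.$$
On $F_{-n}$ this action factors through $\mathcal V/F^1\mathcal V=R^1\pi_*\cO_\cA$, and it is the coherent cup product.

A relatively ample class $\ell$ acts on the $P^j$ through its image in $\bigwedge^2\mathcal V$, which lies in $F^1\mathcal V\wedge\mathcal V$. By the relative hard Lefschetz theorem, $\ell^k\colon P^{-k}\to P^k(k)$ is an isomorphism. Therefore
$$F_{-n}P^k=\ell^k\cdot F_{k-n}P^{-k}\subseteq\textstyle\bigwedge^k\mathcal V\cdot\bigwedge^kF^1\mathcal V\cdot F_{k-n}P^{-k}\subseteq\bigwedge^k\mathcal V\cdot F_{-n}P^0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Let $x\in A$ and let $\xi\colon\cF\to\C(x)$ be nonzero. It suffices to find a torsion $\beta$ such that $\xi$ does not vanish on $\pi_*(\cF\otimes\beta)_s$. Indeed, finitely many such $\beta$ then account for the whole fiber of $\cF$ at $x$. If $N$ kills them, $[N]^*\cF$ is $\pi$-generated at the points above $x$. Noetherian induction gives a single $N$ for all $x$.

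Let $E$ be the Fourier--Mukai transform of $\mathbf Li^*\cF$, a bounded complex on $\widehat A$. Its derived fiber at $\beta$ is
\begin{equation}\label{fiber}
E|_\beta=\mathbf R\pi_*(\cF\otimes\beta)\otimes^{\mathbf L}\C(s).
\end{equation}
Passing to a derived fiber preserves the highest nonzero degree. So the support of $\cH^k(E)$ lies in $\bigcup_{j\geq k}\Sigma^j$, and it has codimension at least $k$ by Lemma \ref{codim}. Consequently the derived dual $E^\vee$ has no cohomology in negative degrees.

The map $\xi$ transforms into a nonzero morphism $\widehat\xi\colon E\to P_x$, where $P_x$ is a line bundle on $\widehat A$. On $H^0(E|_\beta)$ it induces evaluation by $\xi$. By the previous paragraph, $\widehat\xi$ is a nonzero section of $\cH^0(E^\vee\otimes P_x)$. Let $T$ be an irreducible component of its support, and let $k$ be the codimension of $T$. Let $R$ be the local ring of $\widehat A$ at the generic point of $T$, with residue field $\kappa$.

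Choose $a\in R$ such that $a\widehat\xi$ is nonzero and is killed by the maximal ideal. Writing $E_R$ for the localization, we have
$$\Hom(\kappa,H^0(E_R^\vee))=\Hom\big(E_R,\mathbf R\Hom(\kappa,R)\big)=\Hom(E_R,\kappa[-k]).$$
So on an open set $O\subseteq\widehat A$ meeting $T$, the morphism $a\widehat\xi$ factors as
$$E\xrightarrow{\ \eta\ }\cO_T[-k]\xrightarrow{\ \iota\ }\cO_O\cong P_x.$$
After shrinking $O$, we may assume that $T\cap O$ is smooth and cut out by $k$ equations. We represent $\cO_T[-k]$ by the dual Koszul complex, and then $\iota$ is the projection to its term of degree zero. By the codimension bound, we may also assume that $\cH^j(E)=0$ on $O$ for $j>k$. As $\eta$ is nonzero at the generic point of $T$, it is nonzero on $\cH^k$ there. Shrinking once more, $\cH^k(E)\to\cO_T$ is surjective.

By \eqref{fiber}, $T\cap O\subseteq\Sigma^k$. Since $T$ has real codimension $2k$, Lemma \ref{codim} shows that $T\cap O$ contains an open subset of a torsion translate of a real subtorus. In particular, it contains a torsion point $\beta$. Consider
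$$\eta_\beta\colon H^*(E|_\beta)\longrightarrow H^*(\cO_T[-k]|_\beta).$$
This is a map of modules over $\Ext^*(\C(\beta),\C(\beta))=\bigwedge^*H^1(A,\cO_A)$, which acts on the source by cup product. It is nonzero in the top degree $k$. In that degree the source is a quotient of $R^k\pi_*(\cF\otimes\beta)_s$.

By Lemma \ref{lefschetz}, some $v\in\pi_*(\cF\otimes\beta)_s$ satisfies $\eta_\beta(v)\neq0$. The differentials of the Koszul complex vanish at $\beta$, so $\iota_\beta$ is an isomorphism in degree zero. Hence $a(\beta)\,\xi(v)\neq0$, as required.
\end{proof}

\section{Applications}\label{sec5}

For a rational number $m\geq1$, we say that $Y$ has property $\mathrm G_m$ if $f_*\cO_X(D)$ is virtually generated for every morphism $f\colon X\to Y$ from a projective klt pair and every Cartier divisor $D\sim_\Q m(K_X+\Delta)$.

\begin{coro}\label{closure}
If $S$ has property $\mathrm G_m$, then so does every projective abelian scheme over $S$ and every variety finite over $S$. The conjunction of \textup{(A)} and \textup{(B)} is inherited in the same way.
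\end{coro}

\begin{proof}
Let $\cF=f_*\cO_X(D)$. If $\nu\colon Y\to S$ is finite, then $\cF$ is a quotient of $\nu^*\nu_*\cF$, and $\nu_*\cF$ is virtually generated. For an abelian scheme, Theorem \ref{main4} shows that $[N]^*\cF$ is a quotient of $\pi^*\pi_*[N]^*\cF$ for some $N$. The sheaf $\pi_*[N]^*\cF$ is a sum of pushforwards from \'etale covers of $(X,\Delta)$, so it is virtually generated. The last assertion follows from Theorem \ref{main1}.
\end{proof}

The following consequence for linear systems holds in every Kodaira dimension. Compare \cite[Corollary 1.7]{Men21}.

\begin{coro}
Suppose that $Y$ satisfies \textup{(A)} and \textup{(B)}, and that $f\colon X\to Y$ is generically finite onto its image. Let $(X,\Delta)$ be a projective klt pair and let $D\sim_\Q m(K_X+\Delta)$ be Cartier with $m>1$. Then on some cover of $X$, the pullback of $\cO_X(D)$ is generated outside the preimage of the curves contracted by $f$. In particular, a smooth variety finite over $Y$ has a cover with base point free bicanonical system.
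\end{coro}

\begin{proof}
The map $f^*f_*\cO_X(D)\to\cO_X(D)$ is surjective at every point that is isolated in its fiber. Apply Theorem \ref{main1}.
\end{proof}

In the presence of extra positivity, largeness alone suffices.

\begin{coro}
Let $Y$ have large algebraic fundamental group, and let $f$ and $D$ be as in the definition of $\mathrm G_m$.
\begin{enumerate}
\item[(i)] If $m>1$ and $K_X+\Delta$ is big, then $f_*\cO_X(D)$ is virtually generated.
\item[(ii)] If $m\geq1$ and $L$ is an ample line bundle, then $f_*\cO_X(D)\otimes L$ is virtually generated.
\end{enumerate}
\end{coro}

\begin{proof}
By Lemma \ref{mmp}, both sheaves have the form \eqref{adjoint} with $S=Y$. In case (i) this uses the fact that the log canonical model maps to $Y$, by Theorem \ref{hm}. A cofinal tower of Galois covers of $Y$ unwraps curves. Apply Proposition \ref{jets} and Noetherian induction.
\end{proof}

We finish with a class of bases for which $m=1$ is allowed.

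\begin{coro}\label{bounded}
Let a residually finite group $\Gamma$ act freely and properly discontinuously by automorphisms on a bounded domain $\Omega\subset\C^r$. Let $S\subseteq\Omega/\Gamma$ be a projective subvariety, and let $Y$ be finite over a projective abelian scheme over $S$. Then $Y$ has property $\mathrm G_m$ for all $m\geq1$.
\end{coro}

This applies when $\Omega$ is a Teichm\"uller space and $\Gamma$ is a torsion-free subgroup of finite index in the mapping class group.

\begin{proof}
By Corollary \ref{closure} and Theorem \ref{main3}, it suffices to treat $\cG=\gamma_*\omega_W$, where $W$ is smooth and projective of dimension $n$ and $\gamma\colon W\to S$ is nonconstant. Let $\widetilde W\to W$ be the induced $\Gamma$-covering, with a K\"ahler metric pulled back from $W$, and let $w\colon\widetilde W\to\Omega$ be the natural map. Fix $w_0\in\Omega$ above a point $s\in S$.

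Let $v$ be a holomorphic $n$-form over a small ball around $w_0$, and let $\chi$ be a cutoff function on that ball which equals $1$ near $w_0$. Consider the weight
$$\psi=|w|^2+M\log|w-w_0|^2.$$
It is bounded above, and $i\partial\chi\wedge\bar\partial\chi\leq C\,i\partial\bar\partial\psi$ for some constant $C$. By the $L^2$ estimates on complete K\"ahler manifolds \cite{Dem82}, we can solve $\bar\partial v'=\bar\partial(\chi v)$ with $\int|v'|^2e^{-\psi}<\infty$. Then $\chi v-v'$ is holomorphic and square integrable. For $M\gg0$ it has the same image as $v$ in $\cG\otimes\C(s)$, by \eqref{local}. So the square integrable holomorphic $n$-forms surject onto this fiber.

We pass to finite covers by Kazhdan's argument, as in \cite[Appendix]{McM13}. Choose decreasing normal subgroups $\Gamma_j$ of finite index with trivial intersection, and put $W_j=\widetilde W/\Gamma_j$. Let $\Pi_j$ and $\Pi$ be the harmonic projections on $n$-forms on $W_j$ and $\widetilde W$. The normalized spectral measures of the Laplacians on $W_j$ converge weakly to the spectral measure of $\widetilde W$. Their atoms at zero converge as well, because the normalized Betti numbers tend to the $L^2$ Betti numbers \cite{Luc94}. Hence the upper limit in $j$ of the normalized mass of $(0,\lambda]$ tends to zero with $\lambda$.

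The spectral measure of a fixed compactly supported form $\alpha$, transplanted to $W_j$, is bounded by a constant times the normalized measure. It follows that $\Pi_j\alpha\to\Pi\alpha$ weakly on compact sets. If $\alpha$ has type $(n,0)$, these forms are holomorphic, so the convergence is locally uniform. The forms $\Pi\alpha$ are dense among the square integrable holomorphic $n$-forms, and the map to $\cG\otimes\C(s)$ is continuous. Thus $H^0(W_j,\omega_{W_j})$ surjects onto this fiber for $j\gg0$. Galois symmetry and Noetherian induction complete the proof.
\end{proof}

\end{document}
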